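\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
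\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sI}{\mathscr I}
\newcommand{\sT}{\mathscr T}
\newcommand{\rU}{\mathrm U}
\newcommand{\db}{\bar\partial}

\begin{document}
\title[Families with jumping kernels]{Vertical flows and the local index theorem for families with jumping kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behaviour of the Bismut superconnection of a family of Dirac operators whose kernels do not form a vector bundle. For every smooth family, its Chern character is asymptotic in $L^1_{\loc}$ to the Quillen Chern character of the low energy part. For real analytic families, for families transversal to the kernel strata, and for all Dolbeault families of K\"ahler fibrations, it converges as a current and the Bismut--Cheeger eta form exists with locally integrable coefficients. In the transversal case we find the limit in closed form: only the first degeneracy locus carries a residue. In the holomorphic case we construct the Bismut--K\"ohler torsion as a current, with no hypothesis on the direct images, and prove a Poincar\'e--Lelong formula for it. A smooth example shows that convergence can fail.
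\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

The local index theorem for families describes the two ends of a path of differential forms. Let $\pi:M\to B$ be a fiber bundle with closed fibers over an oriented manifold. Let $D$ be a family of Dirac operators along the fibers, with Bismut superconnection
\[\bA_t=tD+\nabla+t^{-1}A_2 .\]
The closed forms $\ch(\bA_t)$ satisfy a transgression equation $\partial_t\ch(\bA_t)=d\beta_t$. Bismut \cite{Bi1} proved that as $t\to0$ they tend to the index form
\[\sI=\int_{M/B}\hat A(M/B)\wedge\ch(\mathcal E/S).\]
Berline and Vergne \cite{BV} proved that as $t\to\infty$ they tend to the Chern character form of $\Ker D$. The eta form $\eta=-\int_0^\infty\beta_t\,dt$ of Bismut and Cheeger \cite{BC,Da} is a primitive of the difference of the two limits.

The theory at $t=\infty$ assumes that $\dim\Ker D_b$ is constant. The holomorphic torsion forms of \cite{BK} rest on the same assumption, stated as local freeness of the direct images. This excludes spectral flow and cohomology jump loci. For odd dimensional fibers it even forces the index class to vanish.

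When the kernel jumps one can only expect the limit to be a current, and Quillen asked in \cite{Q1} when such a limit exists. Cibotaru \cite{Ci} gave an answer for transversal endomorphisms of bundles of finite rank, by flowing forms along a vertical vector field. He names the infinite dimensional setting as the original aim of that work. Our main result answers the question in that setting, for three classes of families.

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $D$ depends real analytically on the base point (Example \ref{exan});
\item[(b)] $D$ is transversal to the kernel strata (Definition \ref{deftr});
\item[(c)] $D$ is the Dolbeault family of a K\"ahler fibration, twisted by a holomorphic Hermitian bundle. The metrics need only be smooth.
\end{itemize}
Then, as $t\to\infty$, the forms $\ch(\bA_t)$ stay bounded in $L^1_{\loc}$ and converge to a closed current $\sC(D)$ with measure coefficients. Locally on $B$ there are $C,\kappa>0$ such that
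\[|\langle\ch(\bA_t)-\sC(D),\chi\rangle|\le Ct^{-\kappa}\|\chi\|_{C^1},\qquad t\ge1,\]
for all test forms $\chi$. The integral $\eta=-\int_0^\infty\beta_t\,dt$ converges absolutely in $L^1_{\loc}$, and
\[\boxed{d\eta=\sI-\sC(D).}\]
\end{theorem}

The fibers may have either parity and the kernels any dimension. In (a) and (c) the eigenvalues may vanish to any order along arbitrarily singular analytic sets.

In case (b) we compute the limit. For odd dimensional fibers let $\Sigma_j=\{\dim\Ker D=j\}$. For even dimensional fibers suppose, exchanging the grading if necessary, that $D^+$ has index $m\ge0$, and let $\Sigma_j=\{\dim\Ker D^-=j\}$. Over each $\Sigma_j$ the kernels form a bundle, which we give the projected connection. For a bundle $F$ with curvature $R$, define forms $h_r(F)$ of degree $2r$ by $\sum_rh_r(F)=\det(1-\frac{i}{2\pi}R)^{-1}$.

\begin{theorem}\label{explicit}
Let $D$ be transversal. For odd dimensional fibers,
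\[\sC(D)=-\delta_{\Sigma_1}\wedge\ch(\Ker D).\]
For even dimensional fibers,
\[\sC(D)=\mathbf 1_{\Sigma_0}\ch(\Ker D)-\delta_{\Sigma_1}\wedge\sum_{r\ge0}\frac{h_r(\Ker D^+\oplus\Ker D^-)}{(m+1+r)!}.\]
Each term has locally finite mass in $B$. The strata $\Sigma_j$ with $j\ge2$ contribute nothing.
\end{theorem}

In case (c) there is a double transgression as well.

\begin{theorem}\label{torsion}
Let $\pi:M\to B$ be a K\"ahler fibration with compact fiber $Z$, and let $E\to M$ be any holomorphic Hermitian bundle. The integral (\ref{defT}) that defines the Bismut--K\"ohler torsion form converges to a current $\sT$ on all of $B$, and
\[\frac{\db\partial}{2\pi i}\sT=\sC(D)-\int_{M/B}\Td(TZ)\ch(E).\]
Suppose that $H^\bullet(Z_b,E)=0$ outside an analytic set $S$ of codimension at least $p\ge1$. Then
\[\sC(D)^{(p,p)}=\sum_Y\sum_q(-1)^q\,\mathrm{length}_Y(R^q\pi_*E)\,\delta_Y,\]
where $Y$ runs over the irreducible components of $S$ of codimension $p$.
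\end{theorem}

Thus the heat kernel produces a Green current for the cycle of the direct image. All three theorems rest on a comparison which needs no hypothesis at all. Locally on $B$, the eigenspaces of $D^2$ below a spectral gap form a bundle $K$ of finite rank. It carries the Quillen superconnection $\bK_t=\nabla^K+tD^K$, with transgression form $\beta^K_t$.

\begin{theorem}\label{compare}
For every smooth family $D$, every compact set $Q$ in the domain of $K$ and every $\epsilon>0$,
\[\|\ch(\bA_t)-\ch(\bK_t)\|_{L^1(Q)}+t\,\|\beta_t-\beta_t^K\|_{L^1(Q)}=O(t^{-1+\epsilon}),\qquad t\to\infty .\]
\end{theorem}

Hence the large time limit and the eta form exist exactly when their finite rank counterparts do. They do not always exist: Section \ref{div} gives a smooth family on a flat torus for which both diverge.

Let us place these results among earlier ones. In finite rank, convergence was proved by Bismut \cite{Bi2} for complexes resolving a bundle on a submanifold, by Cibotaru \cite{Ci} under transversality, and by Cibotaru, Grandjean and Lawson \cite{CGL} for arbitrary holomorphic complexes. In \cite{Ci} the limit is a sum of fiber integrals over the strata. We evaluate those integrals in Appendix \ref{res}.

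In infinite rank the closest work is Wittmann's \cite{W}. She proves convergence, existence of $\eta$ and the first formula of Theorem \ref{explicit} for odd dimensional fibers, when a single simple eigenvalue crosses zero transversally. The usual way around a jumping kernel is to perturb $D$, as in \cite{MP,Bu}, and the resulting eta form depends on the perturbation. In the holomorphic setting jumps are allowed in the theory of Quillen metrics \cite{BGS}, in the axiomatic torsion classes of \cite{BFL}, and in the Riemann--Roch theorem of \cite{BSW}. Theorem \ref{torsion} concerns instead the heat kernel integral itself, in all degrees and with no auxiliary choices.

The difficulty is that the corrections to $\bK_t$, which are of size $t^{-1}$, get multiplied in the heat kernel by powers of $t\nabla D$. Near a jump the kernel is no longer separated from the rest of the spectrum, and nothing damps these powers. We show that each such product is bounded by $t^{-1}$ times the volume element of the graph of the Cayley transform of $tD^K$. The volume of this graph grows more slowly than any power of $t$.

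Several ideas are borrowed. The conjugation in Section \ref{low} is that of Berline and Vergne, applied to a spectral cut as in \cite{BSW}. Lemma \ref{cayley} is a version with parameters of Quillen's extension theorem \cite{Q2}, whose use for this problem is due to \cite{Ci}. The volume bound uses Yomdin's method of polynomial approximation \cite{Y}. Section \ref{atom} is a quantitative form of the theorem of Harvey and Lawson \cite{HL} that analytic bundle maps are geometrically atomic. Sections \ref{trans} and \ref{holo} then treat the transversal and holomorphic cases.

\section{\bf Superconnections and their low energy part}\label{low}

We use the set-up of \cite[Ch.~9, 10]{BGV}, whose time variable is our $t^2$. Let $n=\dim B$, let $\mathcal E\to M$ be the vertical Clifford module, and let $H_b=L^2(Z_b,\mathcal E)$, where $Z_b=\pi^{-1}(b)$. We write $\Omega(U,H)$ for the smooth sections of $\pi^*\Lambda T^*B\otimes\mathcal E$ over $\pi^{-1}(U)$. In $\bA=D+\nabla+A_2$ the connection $\nabla$ is unitary and $A_2$ is a $2$-form with values in $\End\mathcal E$. The form $\bA^2-D^2$ has positive degree, and its coefficients are vertical differential operators of order at most one. The semigroup $e^{-s\bA^2}$ has a kernel that is smooth in all variables for $s>0$.

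In the \emph{even case} the fibers have even dimension, $\mathcal E$ is graded, $D$ is odd and $\str$ is the supertrace. In the \emph{odd case} we follow \cite{Q1}. We adjoin an odd element $\sigma$ with $\sigma^2=1$, replace $D$ and $A_2$ by $D\sigma$ and $A_2\sigma$, and put $\str(X+Y\sigma)=\tr Y$. We mostly omit $\sigma$ from the notation.

Let $\Phi$ multiply forms of degree $2j$ by $(2\pi i)^{-j}$ and forms of degree $2j+1$ by $\pi^{-1/2}(2\pi i)^{-j}$. Put $\ch(\bA)=\Phi\str e^{-\bA^2}$, and define $\beta_t$ by the identity
\[\ch(\bA_t+dt\,\partial_t)=\ch(\bA_t)+dt\wedge\beta_t\]
on $(0,\infty)\times B$. This form is closed, so $\partial_t\ch(\bA_t)=d\beta_t$. In each degree, $\beta_t$ is a constant multiple of $\str(\partial_t\bA_t\,e^{-\bA_t^2})$.

We quote two small time results \cite{Bi1,BF,BC}, which do not involve the kernel of $D$. In the $C^\infty$ topology, $\ch(\bA_t)\to\sI$ as $t\to0$, and $\beta_t$ is integrable at $t=0$. In the odd case the sign convention for $\sI$ is fixed by this limit.

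\begin{definition}
A spectral cut is an open set $U\subset B$ and a number $\lambda>0$ outside the spectrum of $D_b^2$ for all $b\in U$. We denote by $P$ the spectral projection of $D^2$ for $[0,\lambda)$ and by $K$ its range, and we put $D^K=D|_K$ and $\nabla^K=P\nabla P$.
\end{definition}

The bundle $K$ is smooth and has finite rank. Around any point $b$ there is a cut with $K_b=\Ker D_b$.

Fix a cut. Let $F=D^2+F_+$ be even, where $F_+$ is a form of positive degree with values in vertical operators of order at most one. The Neumann series for $(z-F)^{-1}$ in terms of $(z-D^2)^{-1}$ is finite. So $F$ has the same spectrum as $D^2$, and its resolvent preserves $\Omega(U,H)$. Put
\begin{equation}\label{gauge}
\bP=\frac1{2\pi i}\oint_{|z|=\lambda}(z-F)^{-1}dz,\qquad g=\bP P+(1-\bP)(1-P).
\end{equation}
Subscripts in brackets will denote form degrees.

\begin{lemma}\label{split}
The even operator $g$ is invertible, and
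\[g_{[0]}=1,\qquad g^{-1}\bP g=P,\qquad Pg_{[1]}P=0 .\]
\end{lemma}
\begin{proof}
The operator $\bP$ is an idempotent with $\bP_{[0]}=P$. Hence $g-1$ has positive degree and is nilpotent. Also $\bP g=\bP P=gP$. The degree one part of $\bP^2=\bP$ gives $P\bP_{[1]}P=0$, and $g_{[1]}=\bP_{[1]}(2P-1)$.
\end{proof}

\begin{prop}\label{reduce}
There are smooth $\End K$-valued $j$-forms $B_j$, $j\ge2$, such that the superconnections
\[\bB_t=tD^K+\nabla^K+\sum_{j\ge2}t^{1-j}B_j\]
have the following property. Let $W_0$ be a family of vertical differential operators commuting with $P$, and let $W_2$ be a $2$-form with values in $\End\mathcal E$. Then, uniformly on compact subsets of $U$,
\[\str\big((W_0+t^{-2}W_2)e^{-\bA_t^2}\big)=\str\big((W_0|_K+O(t^{-2}))e^{-\bB_t^2}\big)+O(e^{-\lambda t^2/2}).\]
\end{prop}
\begin{proof}
Take $F=\bA^2$ in (\ref{gauge}). Since $\bA$ commutes with $F$, it commutes with $\bP$. So $g^{-1}\bA g$ commutes with $P$ and restricts to a superconnection $\bB$ on $K$. By Lemma \ref{split},
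\[\bB_{[0]}=D^K,\qquad \bB_{[1]}=P(\nabla+Dg_{[1]}-g_{[1]}D)P=\nabla^K.\]
Let $B_j=\bB_{[j]}$ and $W=W_0+W_2$. In the same way, $W^K=Pg^{-1}WgP$ equals $W_0|_K$ plus terms of degree at least two. Conjugating by $g$ gives
\[\str(W\bP e^{-s\bA^2})=\str(W^Ke^{-s\bB^2}).\]

Next consider $L=(1-\bP)e^{-\bA^2}$. Its degree zero part has norm at most $e^{-\lambda}$. A nonzero term in the expansion of $L^k$ has at most $n$ factors of positive degree. Hence $\|L^k\|\le Ck^ne^{-\lambda k}$. For $s=k+s'$ with $k\ge1$ and $s'\in[1,2]$ we have
\[W(1-\bP)e^{-s\bA^2}=We^{-s'\bA^2}L^k .\]
The first factor is bounded in trace norm, so the supertrace is $O(e^{-\lambda s/2})$.

Finally, let $\vartheta_t$ multiply $j$-forms by $t^{-j}$. Then $\bA_t=t\vartheta_t\bA\vartheta_t^{-1}$ and $\bB_t=t\vartheta_t\bB\vartheta_t^{-1}$. Put $s=t^2$ and apply $\vartheta_t$.
\end{proof}

\section{\bf The Cayley transform and the volume of graphs}\label{graphs}

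Shrink $U$ to a coordinate chart over which $K$ has an orthonormal frame, homogeneous in the even case. Then $\nabla^K=d+\theta$, and $D^K$ is a smooth map $A:U\to V$. Here $V$ is the space $\Herm(N)$ of Hermitian matrices in the odd case, and its subspace of odd matrices in the even case. Let
\[c(X)=(X-i)(X+i)^{-1},\qquad \phi_t(b)=\phi(t,b)=\big(b,c(tA(b))\big).\]
Thus $\phi_t$ is a section of $U\times\rU(N)\to U$, moving along the vertical flow that compactifies $X\mapsto tX$.

For $\varepsilon\in[0,1]$ put $\Theta_\varepsilon=\theta+\sum_{j\ge2}\varepsilon^{j-1}B_j$. On $U\times V$ consider the superconnection $\bT_\varepsilon=d+X+\Theta_\varepsilon$, where $X$ is the coordinate on $V$. The map $b\mapsto(b,tA(b))$ pulls $\bT_{1/t}$ back to $\bB_t$ and $\bT_0$ back to $\bK_t$.

\begin{lemma}\label{cayley}
There are matrix valued forms $\Omega_\varepsilon$ and $\Omega'_\varepsilon$ on $U\times\rU(N)$, smooth in all variables including $\varepsilon$, whose pull-backs by $\mathrm{id}\times c$ are $e^{-\bT_\varepsilon^2}$ and $Xe^{-\bT_\varepsilon^2}$.
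\end{lemma}
\begin{proof}
We have $\bT_\varepsilon^2=X^2+Y$, where
\[Y=dX+X\Theta_\varepsilon+\Theta_\varepsilon X+d\Theta_\varepsilon+\Theta_\varepsilon^2\]
has positive degree. Write $e^{-\bT_\varepsilon^2}$ as a Cauchy integral over the parabola $z=\mu^2$, $\mu\in\bR+i$. On it $|e^{-z}|=e^{1-(\mathrm{Re}\,\mu)^2}$. It therefore suffices to extend $(\bT_\varepsilon^2-\mu^2)^{-1}$ and $X(\bT_\varepsilon^2-\mu^2)^{-1}$ smoothly, with every derivative bounded polynomially in $\mu$ on compact sets. Call an expression \emph{good} if it has such an extension.

If $u=c(X)$, then $r=(X+i)^{-1}$ equals $(1-u)/2i$, which is smooth on $\rU(N)$. For any $u\in\rU(N)$ the matrix $r$ is normal, with eigenvalues $(x+i)^{-1}$, $x\in\bR\cup\{\infty\}$. For $\nu=\pm\mu$, the matrix
\[q_\nu=(1+(\nu-i)r)^{-1}\]
therefore exists on all of $\rU(N)$ and has eigenvalues $1+(i-\nu)/(x+\nu)$. Its norm is at most $1+|\nu-i|$, so it is good. Put $R_\pm=(X\pm\mu)^{-1}$. Since $dr=-r\,dX\,r$, the following are good too:
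\begin{equation}\label{good}
R_\pm=rq_{\pm\mu},\qquad XR_\pm=1\mp\mu R_\pm,\qquad R_-\,dX\,R_+=-q_{-\mu}\,dr\,q_\mu .
\end{equation}

Now expand the resolvent in its finite Neumann series around the even matrix $(X^2-\mu^2)^{-1}=R_+R_-$. Up to signs and powers of $\sigma$, each term is an ordinary product of matrices of forms,
\[R_+(R_-Y_1R_+)\cdots(R_-Y_jR_+)R_- .\]
Each $Y_i$ is one of $dX$, $XS$, $SX$, $S$, with $S$ a smooth matrix of forms on $U$ depending polynomially on $\varepsilon$. By (\ref{good}) the product is good, and it remains good when multiplied on the left by $X$.
\end{proof}

View $\phi_t$ as a map into $\bR^n\times\bR^{2N^2}$. Let $J_t\ge1$ be the sum of the absolute values of the $n\times n$ minors of $d\phi_t$. For a smooth form $\omega$ on $U\times\rU(N)$ and a compact $Q\subset U$, we have on $Q$
\begin{equation}\label{pull}
|\phi_t^*\omega|\le CJ_t\sup_{Q\times\rU(N)}|\omega| .
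\end{equation}
Indeed, each coefficient of $\phi_t^*\omega$ is found by wedging with coordinate forms on $U$ up to degree $n$.

\begin{prop}\label{pointwise}
Uniformly on compact subsets of $U$, for $t\ge1$,
\[|\ch(\bA_t)-\ch(\bK_t)|+t\,|\beta_t-\beta^K_t|\le Ct^{-1}J_t .\]
\end{prop}
\begin{proof}
Proposition \ref{reduce} with $W_0=1$ and $W_2=0$, together with Lemma \ref{cayley} and (\ref{pull}), gives
\[\str e^{-\bA_t^2}=\phi_t^*\str\Omega_{1/t}+O(t^{-2}J_t).\]
Since $\partial_t\bA_t=D-t^{-2}A_2$, the choice $W_0=D$, $W_2=-A_2$ gives
\[t\str(\partial_t\bA_t\,e^{-\bA_t^2})=\phi_t^*\str\Omega'_{1/t}+O(t^{-1}J_t).\]
The corresponding expressions for $\bK_t$ are exactly $\phi_t^*\str\Omega_0$ and $\phi_t^*\str\Omega_0'$. Apply (\ref{pull}) to $\Omega_{1/t}-\Omega_0$ and $\Omega'_{1/t}-\Omega'_0$, which are $O(t^{-1})$.
\end{proof}

It remains to integrate $J_t$. We start with polynomials.

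\begin{lemma}\label{bezout}
Let $A:\bR^n\to\Herm(N)$ be polynomial of degree at most $\ell$, where $\ell\ge1$. Let $f:\bR^n\to\bR^n$ consist of any $n$ real components of $b\mapsto(b,c(A(b)))$. Then for every closed set $G$,
\[\int_G|\det df|\le(2\ell N)^n\Vol f(G).\]
\end{lemma}
\begin{proof}
The real components of $c(A)$ are polynomials of degree at most $2\ell N$ divided by $|\det(A+i)|^2$, which never vanishes. So $f(b)=y$ is a system of $n$ polynomial equations of degree at most $2\ell N$. By B\'ezout's theorem it has at most $(2\ell N)^n$ nondegenerate solutions. Apply the area formula.
\end{proof}

\begin{lemma}\label{yomdin}
For every smooth $A$, every compact $Q\subset U$ and every $\epsilon>0$, we have $\int_QJ_t=O(t^\epsilon)$.
\end{lemma}
\begin{proof}
We may take $Q$ to be a cube of side at most one. Cut it into $O(t^\epsilon)$ cubes $Q'$ of side $h\le t^{-\epsilon/n}$. Fix $\ell$ with $\ell\epsilon/n\ge n+1$, and let $A'$ be the Taylor polynomial of $A$ of degree $\ell$ at the center of $Q'$. On $Q'$,
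\[|A-A'|+|dA-dA'|\le Ch^\ell .\]
The first two derivatives of $c$ are bounded on $\Herm(N)$, because $\|(X+i)^{-1}\|\le1$. Thus the differentials of $c(tA)$ and $c(tA')$ are $O(t)$, and they differ by $O(t^2h^\ell)$. If $J'_t$ is formed from $A'$, it follows that
\[J_t\le J'_t+Ct^{n+1}h^\ell\le J_t'+C\quad\text{on }Q'.\]
Unitary matrices have bounded entries. So Lemma \ref{bezout}, applied to $tA'$, bounds $\int_{Q'}J'_t$ by a constant depending only on $n$, $N$ and $\ell$. Sum over the cubes.
\end{proof}

Theorem \ref{compare} follows from Proposition \ref{pointwise} and Lemma \ref{yomdin}.

\begin{remark}
For every smooth family and every cut, the integral $\int_0^\infty(\beta^K_t-\beta_t)\,dt$ therefore converges in $L^1_{\loc}(U)$. Its differential is $\sI-\ch(\bK_0)$.
\end{remark}

\section{\bf Geometric atomicity and the eta current}\label{atom}

Put $\omega_0=\Phi\str\Omega_0$. By naturality of the Chern character,
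\begin{equation}\label{natural}
\ch(\bK_t)=\phi_t^*\omega_0,\qquad\beta_t^K=\iota_{\partial_t}\phi^*\omega_0 .
\end{equation}
Convergence will follow if $\phi$ sweeps out a finite volume. This is the geometric atomicity of \cite{HL,Ci}. The next condition implies it and covers all three cases of Theorem \ref{main}.

\begin{definition}\label{type}
The family $D$ is of analytic type if around every point there are a cut, a frame and coordinates with the following property. There exist a real analytic map $a:U\to\Herm(N')$ and a smooth map $\Psi:U\times\rU(N')\to\End\bC^N$ such that
\[c(tA(b))=\Psi\big(b,c(ta(b))\big)\qquad\text{for all }b\in U,\ t>0 .\]
\end{definition}

\begin{example}\label{exan}
A local trivialization of $M$ and of the Hermitian bundle $\mathcal E$ trivializes $H$ unitarily, after multiplication by the square root of the fiber density. We call $D$ \emph{real analytic} if locally, in some such trivialization and some coordinates, $b\mapsto D_b$ is a real analytic map into the bounded operators from the first Sobolev space to $L^2$. This holds when the geometric data are real analytic. It also holds for an affine family of smooth Clifford connections on a fixed smooth manifold.

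In this case the resolvent of $D_b$ is analytic in $b$, and hence so is $P_b$. Apply $P_b$ to a basis of one fiber of $K$ and orthonormalize. In the resulting frame $A$ is analytic, so $D$ is of analytic type.
\end{example}

We need two facts about a bounded semianalytic set $\Gamma$. The fibers of a linear projection restricted to $\Gamma$ have a bounded number of connected components \cite[Theorem 3.14]{BM}. The closure of $\Gamma$ is the image, under an analytic map, of a compact analytic manifold of the same dimension \cite[Theorem 0.1]{BM}.

\begin{lemma}\label{sweep}
In the situation of Definition \ref{type}, let $Q\subset U$ be a closed cube. Then $\sup_{t\ge1}\int_QJ_t<\infty$. There is $\kappa>0$ such that every smooth form $\omega$ on $U\times\rU(N)$ satisfies
\begin{equation}\label{tail}
\int_T^\infty\|\iota_{\partial_t}\phi^*\omega\|_{L^1(Q)}\,dt=O(T^{-\kappa}).
\end{equation}
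In the interior of $Q$, the forms $\phi_t^*\omega$ converge to a current with measure coefficients. The error on a test form $\chi$ is $O(t^{-\kappa})\|\chi\|_{C^1}$.
\end{lemma}
\begin{proof}
Smooth forms on $U\times\rU(N)$ extend to $U\times\End\bC^N$ and can then be pulled back by $(b,u)\mapsto(b,\Psi(b,u))$. This includes the forms whose pull-backs by $\phi_t$ are the minors in $J_t$. So we may assume that $A=a$. The set
\[\Gamma=\{(s,b,u)~|~0<s\le1,\ b\in Q,\ u(a(b)+is)=a(b)-is\}\]
is bounded and semianalytic of dimension $n+1$. It is parametrized injectively by $(t,b)\mapsto(1/t,\phi_t(b))$.

By the first fact, the number of nondegenerate preimages of a point under any $n$ components of $\phi_t|_Q$ is bounded independently of $t$. The area formula then bounds $\int_QJ_t$.

Let $f:Y\to\overline\Gamma$ be given by the second fact. On each component of $Y$ the analytic function $s\circ f$ either vanishes identically or, by Weierstrass preparation, has an integrable power $|s\circ f|^{-\kappa}$ with $\kappa>0$. Since $f$ is Lipschitz,
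\[\mathcal H^{n+1}(\Gamma\cap\{s\le1/T\})\le C\Vol\{0<s\circ f\le1/T\}=O(T^{-\kappa}).\]
As in (\ref{pull}), $|\iota_{\partial_t}\phi^*\omega|$ is at most a constant times the $(n+1)$-dimensional Jacobian of the parametrization of $\Gamma$. This proves (\ref{tail}).

For a test form $\chi$, Stokes' theorem gives
\[\int_Q(\phi_{T'}^*\omega-\phi_T^*\omega)\wedge\chi=\int_{[T,T']\times Q}\phi^*d\omega\wedge\chi\pm\phi^*\omega\wedge d\chi .\]
Applying (\ref{tail}) to $\omega$ and $d\omega$ gives the convergence and its rate. The limit has measure coefficients by (\ref{pull}) and the bound on $\int_QJ_t$.
\end{proof}

\begin{theorem}\label{general}
The conclusions of Theorem \ref{main} hold for every family of analytic type.
\end{theorem}
\begin{proof}
The statements are local. By Proposition \ref{pointwise} and Lemma \ref{sweep},
\[\|\ch(\bA_t)-\ch(\bK_t)\|_{L^1(Q)}=O(t^{-1}),\qquad\|\beta_t-\beta^K_t\|_{L^1(Q)}=O(t^{-2}).\]
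In view of (\ref{natural}), Lemma \ref{sweep} for $\omega_0$ gives the assertions about $\ch(\bA_t)$. It also gives $\int_1^\infty\|\beta_t\|_{L^1(Q)}dt<\infty$. Now let $T\to\infty$ in
\[\ch(\bA_T)-\sI=d\int_0^T\beta_t\,dt .\qedhere\]
\end{proof}

This proves case (a) of Theorem \ref{main}. Cases (b) and (c) are shown to be of analytic type in the next two sections.

\begin{remark}\label{regular}
On the dense open set where $\dim\Ker D$ is locally constant, we can take $K=\Ker D$ and $D^K=0$. There $\eta$ is the usual smooth eta form, and $\sC(D)$ is $\ch(\Ker D)$ in the even case and zero in the odd case.
\end{remark}

\section{\bf Transversal families}\label{trans}

For a Hermitian space or bundle $F$, let $V(F)$ denote its self-adjoint endomorphisms. In the even case we take only the odd ones, so that $V(F)=\Hom(F^+,F^-)$.

\begin{definition}\label{deftr}
Let $\Pi_b$ be the orthogonal projection onto $\Ker D_b$. The family $D$ is transversal if for every $b$ the map
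\[T_bB\to V(\Ker D_b),\qquad\xi\mapsto\Pi_b(\nabla_\xi D)\Pi_b\]
is surjective.
\end{definition}

This is the analogue of the s-normality of \cite{Ci}. Take a cut with $K_b=\Ker D_b$. Then $A(b)=0$, and $dA_b$ is the map in the definition. So there are coordinates $(x,X)$ near $b$ in which
\begin{equation}\label{normalform}
A(x,X)=X .
\end{equation}
In particular $D$ is of analytic type, which proves case (b) of Theorem \ref{main}.

The stratum $\Sigma$ through $b$ is $\{X=0\}$, and its normal bundle is $V(\Ker D)$. In the even case we orient this bundle by its complex structure. In the odd case we fix an orientation of each $\Herm(j)$, the standard one for $j=1$. We normalize $\delta_\Sigma=\delta(X)\,dX^1\wedge\dots\wedge dX^{\dim V}$, and we integrate over fibers with the fiber differentials written first.

For a Hermitian bundle $F\to\Sigma$ with unitary connection, let $X$ be the tautological endomorphism over the total space of $V(F)$, and put
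\[\Res(F)=\int_{V(F)/\Sigma}\ch(\nabla^F+X).\]
The integral converges absolutely by Lemmas \ref{cayley} and \ref{bezout}. These are the residues of \cite{Ci}. We give a direct proof that they describe the limit.

\begin{prop}\label{strata}
On every stratum $\Sigma$, including the open one,
\[\mathbf 1_\Sigma\,\sC(D)=\delta_\Sigma\wedge\Res(\Ker D|_\Sigma).\]
\end{prop}
\begin{proof}
For the open stratum this is Remark \ref{regular}. Otherwise use the coordinates (\ref{normalform}). Let $\chi$ be a test form, and let $\zeta$ be a compactly supported smooth function on $V$ equal to one near $0$. By Theorem \ref{compare},
\begin{equation}\label{cutoff}
\langle\sC(D),\zeta(X/\rho)\chi\rangle=\lim_{t\to\infty}\int\zeta(X/\rho)\,\phi_t^*(\omega_0\wedge\chi).
\end{equation}
Extend the degree $n$ part of $\omega_0\wedge\chi$ to $U\times\End\bC^N$. Write it as a sum of monomials in $dx$, $dX$ and $du$.

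Consider first a monomial containing some $dX^i$. Its pull-back is a bounded function times the Jacobian determinant of a bounded map, one of whose components is $X^i$. On the support of $\zeta(X/\rho)$ we have $|X^i|\le C\rho$. By Lemma \ref{bezout}, this monomial contributes $O(\rho)$ to the integral, uniformly in $t$.

Since $u=c(tX)$ does not depend on $x$, the other monomials contribute only if they have the form $f(x,X,u)\,du^I\wedge dx$. Here $|I|=\dim V$ and $dx$ is the top form on $\Sigma$. After the substitution $X\mapsto X/t$, such a contribution is
\[\int\zeta\Big(\frac X{t\rho}\Big)f\Big(x,\frac Xt,c(X)\Big)\,c^*(du^I)\wedge dx .\]
The form $c^*(du^I)$ is integrable on $V$ by Lemma \ref{bezout}. By dominated convergence the integral tends to $\int f(x,0,c(X))\,c^*(du^I)\wedge dx$. The sum of these limits is
\[\int_{V\times\Sigma}\ch(\nabla^K|_\Sigma+X)\wedge\chi|_\Sigma=\langle\delta_\Sigma\wedge\Res(\Ker D|_\Sigma),\chi\rangle ,\]
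because $K|_\Sigma=\Ker D|_\Sigma$ as bundles with connection.

Finally let $\rho\to0$. Since $\sC(D)$ has measure coefficients, the left side of (\ref{cutoff}) tends to $\langle\mathbf 1_\Sigma\sC(D),\chi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The strata form a locally finite partition of $B$. Hence $\sC(D)=\sum_j\mathbf 1_{\Sigma_j}\sC(D)$, and each term has locally finite mass. Apply Proposition \ref{strata} and the values of the residues in Proposition \ref{values}.
\end{proof}

\begin{remark}
In the odd case we have obtained
\[\boxed{d\eta=\sI+\delta_{\Sigma_1}\wedge\ch(\Ker D).}\]
In degree one this is the relation between the eta invariant and spectral flow, a counterpart of the Maslov spark equation of \cite{Ci}. In higher degrees, the whole Chern character of the index is carried by the same hypersurface and its kernel line bundle, even when the closure of that hypersurface is singular.
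\end{remark}

\section{\bf Holomorphic torsion currents}\label{holo}

A K\"ahler fibration \cite{BGS} is a proper holomorphic submersion $\pi:M\to B$ with a closed real $(1,1)$-form $\omega^M$ which induces K\"ahler metrics on the fibers. The horizontal distribution is the $\omega^M$-orthogonal complement of $TZ$. We take
\[\mathcal E=\Lambda^{0,\bullet}T^*Z\otimes E,\qquad D=\sqrt2(\db^Z+\db^{Z*}).\]
The horizontal distribution identifies $\Omega^{0,\bullet}(\pi^{-1}U,E)$ with $\Omega^{0,\bullet}(U,H)$. It identifies $\db^M$ with $\db^Z+\nabla^{0,1}$ \cite[II, \S2]{BGS}.

For any cut, $D^K=v+v^*$, where $v=\sqrt2\,\db^Z|_K$ and $v^2=0$. The next lemma is a form of the spectral truncation of \cite{BSW}.

\begin{lemma}\label{holomorphic}
Locally, $K$ has a holomorphic structure for which $(K,v)$ is a holomorphic complex with cohomology sheaves $R^q\pi_*E$.
\end{lemma}
\begin{proof}
Use (\ref{gauge}) on $\Omega^{0,\bullet}(U,H)$, this time with $F=2(\db^M\db^{Z*}+\db^{Z*}\db^M)$. This operator preserves the total degree and commutes with $\db^M$ and $\db^{Z*}$. It is invertible on $\Ker\bP$, where $2F^{-1}\db^{Z*}$ is a contracting homotopy for $\db^M$. By Lemma \ref{split}, $g^{-1}\db^Mg$ restricts to an operator $\bB''$ on $\Omega^{0,\bullet}(U,K)$. Its cohomology sheaves are therefore $R^q\pi_*E$.

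The operator $\bB''$ has total degree one and square zero. It satisfies the Leibniz rule for $\db$, and $\bB''_{[0]}=\db^Z|_K$. For any operator with these properties, a theorem of Block (\cite{Bl}; see \cite[\S5.2]{BSW}) provides locally a holomorphic structure $\db^K$ on $K$ such that $\bB''_{[0]}$ is holomorphic and $\bB''$ is conjugate to $\db^K+\bB''_{[0]}$. The conjugation is $\Omega^{0,\bullet}$-linear and of degree zero. The Dolbeault lemma finishes the proof.
\end{proof}

The $L^2$ metric on $K$ is only smooth, so $v+v^*$ need not be analytic. The map $\Psi$ of Definition \ref{type} will absorb the metric. The relation $v^2=0$ is used for a similar purpose in \cite{CGL}.

\begin{prop}\label{dolbeault}
The Dolbeault family is of analytic type.
\end{prop}
\begin{proof}
By Lemma \ref{holomorphic}, in an orthonormal frame $v=h^{-1}wh$, with $w$ a holomorphic matrix and $h$ smooth and invertible. Put
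\[\hat v=\begin{pmatrix}0&v^*\\v&0\end{pmatrix},\qquad a=\begin{pmatrix}0&w^*\\w&0\end{pmatrix},\qquad k=\begin{pmatrix}h&0\\0&(h^*)^{-1}\end{pmatrix}.\]
Then $a$ is real analytic and $\hat v=k^*ak$. With $p_+=(1+v^*v)^{-1}$ and $p_-=(1+vv^*)^{-1}$,
\begin{equation}\label{blocks}
(\hat v+i)^{-1}=\begin{pmatrix}-ip_+&v^*p_-\\vp_+&-ip_-\end{pmatrix}.
\end{equation}
Since $v^2=0$, we have $(1+A^2)^{-1}=p_++p_--1$, $vp_-=v$ and $v^*p_+=v^*$. Therefore
\[(A+i)^{-1}=(A-i)(1+A^2)^{-1}=vp_++v^*p_--ip_+-ip_-+i .\]
This is $i$ plus the sum of the four blocks in (\ref{blocks}). The same holds with $tv$ in place of $v$. So $c(tA)=1-2i(tA+i)^{-1}$ is a fixed affine function of $(t\hat v+i)^{-1}$.

Now let $X$ be Hermitian, $u=c(X)$ and $G=(kk^*)^{-1}$. From $k^*Xk+i=k^*(X+iG)k$ we get
\[(k^*Xk+i)^{-1}=-i\,k^{-1}(1-u)\big[(1+u)+G(1-u)\big]^{-1}(k^*)^{-1}.\]
The bracket is invertible for every unitary $u$. Indeed, suppose that it kills $\xi$, and put $\xi'=(1-u)\xi$. Since $\mathrm{Re}\langle(1+u)\xi,\xi'\rangle=0$, we have $\langle G\xi',\xi'\rangle=0$. As $G$ is positive, $\xi'=0$. Then $(1+u)\xi=0$ as well, so $\xi=0$. The right side is thus smooth on $U\times\rU(2N)$. Taking $X=ta(b)$ gives the required $\Psi$.
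\end{proof}

This completes the proof of Theorem \ref{main}.

We turn to the torsion. Let $\mathcal N$ be the number operator of $\Lambda^{0,\bullet}T^*Z$, and let $\omega^H$ be the horizontal part of $\omega^M$. With $\tau=2t^2$ and the conventions of \cite{BK}, put
\[\alpha_\tau=\ch(\bA_t),\qquad\gamma_\tau=\Phi\str\big((\mathcal N+i\omega^H/\tau)e^{-\bA_t^2}\big).\]
The following results of \cite[II, \S2]{BGS} and \cite[\S3]{BK} do not involve the direct images. The forms $\alpha_\tau$ and $\gamma_\tau$ are sums of forms of type $(j,j)$, and
\begin{equation}\label{double}
\frac{\db\partial}{2\pi i}\gamma_\tau=-\tau\,\partial_\tau\alpha_\tau .
\end{equation}
As $\tau\to0$, in the $C^\infty$ topology,
\[\alpha_\tau=\int_{M/B}\Td(TZ)\ch(E)+O(\tau),\qquad\gamma_\tau=\frac{C_{-1}}\tau+C_0+O(\tau).\]
When the fiberwise cohomology has constant rank, $\gamma_\tau$ has a smooth limit $\gamma_\infty$ and the torsion form is
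\begin{equation}\label{defT}
\begin{split}
\sT={}&-\int_0^1\Big(\gamma_\tau-\frac{C_{-1}}\tau-C_0\Big)\frac{d\tau}\tau-\int_1^\infty(\gamma_\tau-\gamma_\infty)\frac{d\tau}\tau\\
&+C_{-1}+\Gamma'(1)(C_0-\gamma_\infty),
\end{split}
\end{equation}
where $\Gamma$ is Euler's function. We show that this formula always makes sense, with $\gamma_\infty$ a current.

\begin{proof}[Proof of Theorem \ref{torsion}]
Apply Proposition \ref{reduce} with $W_0=\mathcal N$ and $W_2=i\omega^H/2$. As in Proposition \ref{pointwise}, we get
\[\gamma_\tau=\phi_t^*\Phi\str(\mathcal N\Omega_0)+O(t^{-1}J_t).\]
By Proposition \ref{dolbeault} and Lemma \ref{sweep}, $\gamma_\tau$ converges to a current $\gamma_\infty$. Locally, the error on a test form $\chi$ is $O(\tau^{-\kappa})\|\chi\|_{C^1}$ for some $\kappa>0$. Hence (\ref{defT}) defines a current of order at most one.

By (\ref{double}),
\[\frac{\db\partial}{2\pi i}\int_T^{2T}\gamma_\tau\frac{d\tau}\tau=\alpha_T-\alpha_{2T}.\]
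The right side tends to zero both as $T\to0$ and as $T\to\infty$. So $C_{-1}$, $C_0$ and $\gamma_\infty$ are $\db\partial$-closed. Applying $\db\partial/2\pi i$ to (\ref{defT}) now gives $\int_0^\infty\partial_\tau\alpha_\tau\,d\tau$, which is the first formula.

For the second formula, note that $D$ is invertible off $S$. Hence $\sC(D)^{(p,p)}$ is a closed current with measure coefficients supported in $S$. By the support theorems for normal currents \cite[III.2.11 and III.2.14]{De}, it equals $\sum_Yn_Y\delta_Y$ for some constants $n_Y$.

To find $n_Y$, work near a general point of $Y$, in a polydisc $\Delta'\times\Delta''$ in which $S=Y=0\times\Delta''$. There each $R^q\pi_*E$ has a finite filtration whose quotients are copies of $\mathcal O_Y$. The number of copies is $\mathrm{length}_Y(R^q\pi_*E)$. Let $\chi_1$ be a test function on $\Delta'$ equal to one near $0$, and let $\chi_2$ be a test form of top degree on $\Delta''$ with integral one. By Theorem \ref{compare},
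\[n_Y=\lim_{t\to\infty}\int\chi_1\ch(\bK_t)\wedge\chi_2 .\]
On a slice $\Delta'\times\{z''\}$, the integral of $\chi_1\ch(\bK_t)$ tends to
\[\int_{\Delta'}\Big(\chi_1\ch(\nabla^K)-d\chi_1\wedge\int_0^\infty\beta^K_t\,dt\Big).\]
The convergence is locally uniform in $z''$, since $\beta^K_t$ decays exponentially on the support of $d\chi_1$. By \cite{Q1} (see also \cite{PV}), this number is the integral of the Chern character of the difference class of $(K,v)$ in $K^0(\Delta',\Delta'\setminus0)$.

The difference class of a holomorphic complex exact off $Y$ is the alternating sum of the classes of its cohomology sheaves. These classes are additive in exact sequences, and that of $\mathcal O_Y$ is the Koszul class, for which the number is $1$ \cite{AH}. By Lemma \ref{holomorphic}, $n_Y=\sum_q(-1)^q\,\mathrm{length}_Y(R^q\pi_*E)$.
\end{proof}

\begin{example}
Let $Z$ be a complex torus of dimension $p$, let $B$ be its dual, and let $E$ be the Poincar\'e bundle on $Z\times B$. The only nonzero direct image is $R^p\pi_*E$, a skyscraper of length one at the origin. Thus
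\[\boxed{\frac{\db\partial}{2\pi i}\sT^{(p-1,p-1)}=(-1)^p\delta_0-\sI^{(p,p)}.}\]
For abelian schemes, Maillot and R\"ossler \cite{MR} identified the class of the torsion form away from the unit section with the restriction of a Green current, using arithmetic Riemann--Roch. Here the defining integral itself converges across the origin.
\end{example}

\section{\bf A divergent family}\label{div}

The hypotheses of Theorem \ref{main} cannot be replaced by smoothness alone.

\begin{prop}
There is a smooth family of Dirac operators on a flat $2$-torus, parametrized by $\bR^2$, for which neither $\ch(\bA_t)$ nor $\int_0^t\beta_s\,ds$ converges as a current.
\end{prop}
\begin{proof}
Let $f(x,y)=e^{-1/x}e^{iy/x}$ for $x>0$, and $f=0$ for $x\le0$. This function is smooth and $|f|<1$. Let $M=\bR^2\times\bC/(\bZ+i\bZ)$, with the product horizontal distribution and the trivial spin structure. Twist by the trivial line bundle with unitary connection $d+f\,d\bar z-\bar f\,dz$. In suitable unit frames $D^+=2(\partial_{\bar z}+f)$ and $\nabla=d$.

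On constants $|D|<2$, and on the other Fourier modes $|D|>2\pi-2$. So $\lambda=9$ is a global cut, $K^\pm$ are trivial lines, and $D^K:K^+\to K^-$ is multiplication by $2f$. Expanding the exponential gives
\[\ch(\bK_t)=\frac{4t^2}{2\pi i}e^{-4t^2|f|^2}df\wedge d\bar f=\frac{G_t'(x)}{2\pi x}\,dx\wedge dy\qquad(x>0),\]
where $G_t(x)=\exp(-4t^2e^{-2/x})$. The form vanishes for $x\le0$.

The function $G_t$ decreases from $G_t(0^+)=1$, and $G_t(\rho)\to0$ as $t\to\infty$ for each $\rho>0$. Let $\chi\ge0$ be a test function equal to one on $[-1,1]^2$. For $0<\rho<1$,
\[\langle\ch(\bK_t),\chi\rangle\le-\frac{1-G_t(\rho)}{\pi\rho}.\]
As $\rho$ is arbitrary, the pairing tends to $-\infty$. By Theorem \ref{compare}, so does $\langle\ch(\bA_t),\chi\rangle$. The second assertion follows from $d\int_0^t\beta_s\,ds=\ch(\bA_t)-\sI$.
\end{proof}

\appendix
\section{Evaluation of the residues}\label{res}

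\begin{prop}\label{values}
Let $F$ be a Hermitian bundle with unitary connection.
\begin{itemize}
\item[(a)] In the odd case, $\Res(F)=-\ch(F)$ if $F$ has rank one, and $\Res(F)=0$ if its rank is at least two.
\item[(b)] In the even case, let $F^+$ and $F^-$ have ranks $k\ge l\ge1$. If $l\ge2$ then $\Res(F)=0$. If $l=1$ then
\[\Res(F)=-\sum_{r\ge0}\frac{h_r(F^+\oplus F^-)}{(k+r)!}.\]
\end{itemize}
\end{prop}

\begin{proof}
At a point of the base, choose a unitary frame whose connection form vanishes there. Over that point $(\nabla^F+X)^2=X^2+dX+R$, where $R$ is the curvature. So $\Res(F)$ is a universal power series in $R$, invariant under the structure group. Such a series is determined by its values on diagonal matrices.

It therefore suffices to find the cohomology class of $\Res(F)$ when $F=L_1\oplus\dots\oplus L_N$ is the sum of the Hopf bundles over $(\bC\bP^\nu)^N$, with $\nu$ large. Put $z_j=c_1(L_j)$. In any fixed range of degrees we are then computing in the equivariant cohomology of the diagonal torus. We use the localization formula \cite{AB}: the integral of a class over a closed oriented manifold is the sum, over the fixed components, of the integrals of its restrictions divided by the normal Euler classes.

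(a) By Lemma \ref{cayley}, $\ch(\nabla^F+X)$ extends to a smooth form on the bundle $\rU(F)$. It is closed by density. The fixed set in $\rU(N)$ is the diagonal torus. For $X=\mathrm{diag}(x_1,\dots,x_N)$ the superconnection is a direct sum, so on the fixed set the form is
\[-\sum_{j=1}^N\pi^{-1/2}e^{-x_j^2}dx_j\wedge e^{z_j}.\]
For $N=1$ its integral is $-e^{z_1}$. For $N\ge2$, translation trivializes the normal bundle of the fixed torus equivariantly, so its Euler class comes from the base. The form has degree one along a torus of dimension $N\ge2$. Hence the integral vanishes.

(b) Let $F^+=L_1\oplus\dots\oplus L_k$, so that $N=k+l$. Formula (\ref{blocks}) holds for any $v\in\Hom(F^+,F^-)$. The orthogonal projection onto the graph of $v$ is
\[\begin{pmatrix}p_+&v^*p_-\\vp_+&1-p_-\end{pmatrix}.\]
Hence the Cayley transform is an affine function of this projection. By Lemma \ref{cayley}, $\ch(\nabla^F+X)$ extends to a closed form on the Grassmann bundle $\Gr_k(F)$, as in \cite{Q2}.

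The fixed points are the subspaces $L_I=\bigoplus_{i\in I}L_i$ with $|I|=k$. Their Euler classes are
\[e_I=\prod_{i\in I,\ j\notin I}(z_j-z_i).\]
Locally, $L_I$ is the limit as $t\to\infty$ of the graph of $tv_I$. Here $v_I$ is a constant matrix, in unit frames of the $L_j$, which matches the lines of $F^+$ outside $L_I$ with the lines of $F^-$ inside $L_I$ and is zero on the other lines. The matched lines contribute exponentially little to the Chern character. So the restriction of the form to $L_I$ is $\sum_{i\in I}e^{z_i}-\sum_{j>k}e^{z_j}$. Since $\sum_I1/e_I=\int_{\Gr_k}1=0$, we obtain
\begin{equation}\label{locsum}
\Res(F)=\sum_I\frac1{e_I}\sum_{i\in I}e^{z_i}.
\end{equation}

Fix $i$ and write $I=\{i\}\sqcup I'$. Let $e_{I'}$ be the Euler class at $L_{I'}$ in $\Gr_{k-1}(\bigoplus_{j\ne i}L_j)$. The coefficient of $e^{z_i}$ in (\ref{locsum}) is
\[\frac1{\prod_{j\ne i}(z_j-z_i)}\sum_{I'}\frac{\prod_{j\in I'}(z_j-z_i)}{e_{I'}}.\]
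By localization, the last sum is the integral of a class of complex degree $k-1$ over a Grassmannian of complex dimension $(k-1)l$. It vanishes when $k\ge l\ge2$.

If $l=1$, each $I$ is the complement of a single index $j$. Subtracting $\sum_{i=1}^Ne^{z_i}$ from every numerator in (\ref{locsum}) gives
\[\Res(F)=-\sum_{j=1}^{k+1}\frac{e^{z_j}}{\prod_{i\ne j}(z_j-z_i)}.\]
By partial fractions, $\sum_jz_j^s/\prod_{i\ne j}(z_j-z_i)$ is zero for $s<k$, and it is the complete symmetric polynomial $h_{s-k}(z)$ for $s\ge k$. Expanding the exponentials gives the formula.
\end{proof}

\begin{thebibliography}{BGV}
\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).
\bibitem[AH]{AH} M. F. Atiyah, F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962).
\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.
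\bibitem[BV]{BV} N. Berline, M. Vergne, \emph{A proof of Bismut local index theorem for a family of Dirac operators}, Topology 26 (1987).
\bibitem[BM]{BM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
\bibitem[Bi1]{Bi1} J.-M. Bismut, \emph{The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. 83 (1986).
\bibitem[Bi2]{Bi2} J.-M. Bismut, \emph{Superconnection currents and complex immersions}, Invent. Math. 99 (1990).
\bibitem[BC]{BC} J.-M. Bismut, J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. 2 (1989).
\bibitem[BF]{BF} J.-M. Bismut, D. Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. 107 (1986).
\bibitem[BGS]{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I--III}, Comm. Math. Phys. 115 (1988).
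\bibitem[BK]{BK} J.-M. Bismut, K. K\"ohler, \emph{Higher analytic torsion forms for direct images and anomaly formulas}, J. Algebraic Geom. 1 (1992).
\bibitem[BSW]{BSW} J.-M. Bismut, S. Shen, Z. Wei, \emph{Coherent sheaves, superconnections, and RRG}, arXiv:2102.08129.
\bibitem[Bl]{Bl} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes 50 (2010).
\bibitem[Bu]{Bu} U. Bunke, \emph{Index theory, eta forms, and Deligne cohomology}, arXiv:math/0201112.
\bibitem[BFL]{BFL} J. I. Burgos Gil, G. Freixas i Montplet, R. Li\c tcanu, \emph{Generalized holomorphic analytic torsion}, J. Eur. Math. Soc. 16 (2014).
\bibitem[Ci]{Ci} D. Cibotaru, \emph{Vertical flows and a general currential homotopy formula}, arXiv:1405.0952.
\bibitem[CGL]{CGL} D. Cibotaru, V. Grandjean, H. B. Lawson, \emph{Double transgressions and Bott--Chern duality}, arXiv:2003.14326.
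\bibitem[Da]{Da} X. Dai, \emph{Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence}, J. Amer. Math. Soc. 4 (1991).
\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.
\bibitem[HL]{HL} F. R. Harvey, H. B. Lawson, \emph{Singularities and Chern--Weil theory II: geometric atomicity}, Duke Math. J. 119 (2003).
\bibitem[MR]{MR} V. Maillot, D. R\"ossler, \emph{On a canonical class of Green currents for the unit sections of abelian schemes}, arXiv:1107.5600.
\bibitem[MP]{MP} R. Melrose, P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997).
\bibitem[PV]{PV} P.-E. Paradan, M. Vergne, \emph{Quillen's relative Chern character is multiplicative}, arXiv:math/0702575.
\bibitem[Q1]{Q1} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985).
\bibitem[Q2]{Q2} D. Quillen, \emph{Superconnection character forms and the Cayley transform}, Topology 27 (1988).
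\bibitem[W]{W} A. Wittmann, \emph{Analytical index and $\tilde\eta$-forms for Dirac operators with $1$-dimensional kernel over a hypersurface}, arXiv:1503.02002.
\bibitem[Y]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).
\end{thebibliography}

\end{document}
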